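# Efficient estimation of jump diffusions under near-optimal sampling conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ergodic jump diffusions are usually fitted from $n$ observations spaced a small time $\Delta$ apart. When the law of the jumps is unknown, existing efficient estimates need $\Delta$ to shrink quickly, and restrict the activity of the jumps. We construct estimates of the drift and diffusion parameters which remain efficient under unknown, asymmetric, state-dependent jumps of infinite variation. If the small jumps have an expansion of order $s$, it suffices that $n\Delta^p\to0$ for some $p<s$, and we show that $n\Delta^s\to0$ is necessary. For the usual Lévy models of finance, any polynomial decay of $\Delta$ is enough.

## 1. Introduction

Interest rates, energy prices and neuronal potentials fluctuate about an equilibrium, and occasionally move abruptly. They are commonly described by ergodic jump diffusions,
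$$dX_t=b(\theta_1,X_t)\,dt+a(\theta_2,X_t)^{1/2}\,dW_t+\text{jumps}.$$
The drift $b$ and diffusion matrix $a$ come from a parametric model, while far less is known about the jumps. Our aim is to estimate $\theta_1$ and $\theta_2$ from observations
$$X_0,X_\Delta,\dots,X_{n\Delta},\qquad \Delta=\Delta_n\to0,\quad n\Delta\to\infty.$$

Results in this setting generally carry a balance condition, such as $n\Delta^2\to0$. These conditions matter in practice, since on a long record of moderate frequency, discretisation bias can exceed the standard error. They also raise a theoretical question: which of them belong to the problem, and which only to the method?

Without jumps, Kessler (1997) showed that efficient estimation needs no more than $n\Delta^p\to0$ for some $p$. The rates are $\sqrt{n\Delta}$ for $\theta_1$ and $\sqrt n$ for $\theta_2$, and the efficiency bounds are due to Gobet (2002).

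With jumps, Shimizu and Yoshida (2006) treat parametric models of finite activity when $n\Delta^2\to0$; see also Jakobsen and Sørensen (2019). Shimizu (2006) allows infinite activity, under conditions which tighten as small jumps become more frequent. Gloter, Loukianova and Mai (2018) leave the jump law unknown, and estimate the drift alone. Their condition is at best $n\Delta^{3-\varepsilon}\to0$, and again tightens with the activity. Mies (2018) estimates the drift nonparametrically under symmetric jumps of infinite variation.

The work closest to ours is by Amorino and Gloter (2020, 2021). Their first paper removes the balance condition for the drift, using a contrast which depends on the jump law and has no closed form. For finite activity, they give explicit approximations valid at any polynomial rate. Their second paper estimates both parameters, for finite activity.

To our knowledge, it has remained open whether both parameters can be estimated efficiently under Kessler's condition when the jumps are unknown and of infinite activity. Nor has it been determined which balance conditions are unavoidable.

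We answer both questions using an idea of Bull (2016), who estimates a jump activity index by combining smoothed jump counts over several time-scales, so that their biases cancel. Applied to truncated moments, this cancellation removes discretisation bias to any order, with no knowledge of the jump law.

What remains depends on the order $s$ to which the small jumps have an expansion in unknown powers. In any dimension, our estimates are efficient if $n\Delta^p\to0$ for some $p<s$. Conversely, no estimate is efficient throughout the model unless $n\Delta^s\to0$. When the expansion holds to all orders, Kessler's condition is thus necessary and sufficient.

Section 2 constructs the estimates, and Section 3 states our results. Section 4 applies them to common jump models, and Section 5 contains the proofs.

## 2. Drift and diffusion estimates

Let $X$ take values in $\mathbb R^d$, and write $t_i=i\Delta$, $x_i=X_{t_i}$. We treat the parameters $\theta_\ell\in\Theta_\ell$, $\ell=1,2$, together, setting
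$$h_1=b,\quad h_2=a,\qquad y^{\otimes1}=y,\quad y^{\otimes2}=yy^\top,\qquad r_\ell=\sqrt{n\Delta^{2-\ell}}.$$
Dependence on $\ell$ will often be left implicit. Given $\varepsilon>0$ and integers $m,J\ge1$, put
$$M=\lceil\Delta^{-\varepsilon}\rceil,\qquad N=n-mM,\qquad u_k=2^kM\sqrt\Delta,\qquad \Lambda=1+\log M.$$

The construction has three steps: we truncate the increments smoothly, cancel bias across time-scales, and then cancel the small jumps across thresholds.

First, fix a smooth probability density $\rho$ supported in $[1/2,1]$, and define
$$K(y)=\int\rho(v)1_{|y|\le v}\,dv,\qquad f_u(y)=y^{\otimes\ell}K(y/u).$$
Smooth truncations of this kind are also used by Mies (2018) and Amorino and Gloter (2020).

Second, take lags $\lambda_0=1$ and $\lambda_j=jM$, $j=1,\dots,m$, with weights
$$w_j=\frac{(-1)^j}{jM-1}\binom mj\quad(j\ge1),\qquad w_0=1-\sum_{j=1}^mw_j.$$
For $0\le i<N$, our multi-scale responses are
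$$Y_i(u)=\sum_{j=0}^mw_j\,\frac{f_u(x_{i+\lambda_j}-x_i)}{\lambda_j\Delta}.$$

This is the cancellation of Bull (2016), with two changes. We do not symmetrise the increments, as that would erase the drift. We also space the lags widely, as in two-scale volatility estimation [Zhang, Mykland and Aït-Sahalia (2005)]. Consecutive lags were used for continuous diffusions by Stanton (1997), and inflate the variance [Fan and Zhang (2003)]. Our long lags have weights $O(1/M)$, and will cost nothing asymptotically.

We fit the responses by weighted least squares. With $a=a(\tau,x)$, define inner products on vectors and on symmetric matrices by
$$\langle v,v'\rangle_{\tau,x}=v^\top a^{-1}v'\quad(\ell=1),\qquad \langle v,v'\rangle_{\tau,x}=\tfrac12\operatorname{tr}(a^{-1}va^{-1}v')\quad(\ell=2).$$
For responses $U=(U_i)$, the fit maximises $\mathcal S[U]-Q$ over $\theta$, where
$$\mathcal S[U](\theta,\tau)=\frac1N\sum_{i<N}\langle h_\ell(\theta,x_i),U_i\rangle_{\tau,x_i},\qquad Q(\theta,\tau)=\frac1{2N}\sum_{i<N}|h_\ell(\theta,x_i)|^2_{\tau,x_i}.$$
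We write $\|\cdot\|$ for the norm of $C^2(\Theta_\ell\times\Theta_2)$.

Third, let $S_k=\mathcal S[Y(u_k)]$, $k=0,\dots,2J$. These functions still contain a bias from jumps below the threshold. For $q\in\mathbb R^{J+1}$, write $(q*S)_k=\sum_{j=0}^Jq_jS_{k+j}$. Let $\widehat q$ solve the convex problem
$$\text{minimise }\ \max_{0\le k\le J}\|(q*S)_k-(q*S)_0\|\quad\text{subject to }\ \sum_jq_j=1,\quad\sum_j|q_j|\le\Lambda,\tag{1}$$
and set $\widehat S=(\widehat q*S)_0$.

Jacod and Todorov (2014) likewise remove small-jump bias by comparing several values of a tuning parameter. Our use of a fitted filter comes from the denoising method of Juditsky and Nemirovski (2009), and avoids estimating any jump index.

Finally, fix $\tau_0\in\Theta_2$. Let the pilot $\widetilde\theta_2$ be the least-squares fit with $\ell=2$, $\tau=\tau_0$ and responses $f_{u_0}(x_{i+1}-x_i)/\Delta$. Our estimates are
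$$\widehat\theta_\ell\in\operatorname*{argmax}_{\theta\in\Theta_\ell}\,(\widehat S-Q)(\theta,\widetilde\theta_2),$$
with all optimisers chosen measurably. For confidence sets, we use the matrices
$$(\widehat I_\ell)_{jj'}=\frac1N\sum_{i<N}\langle\partial_{j}h_\ell(\widehat\theta_\ell,x_i),\partial_{j'}h_\ell(\widehat\theta_\ell,x_i)\rangle_{\widetilde\theta_2,x_i},$$
where $\partial_j$ differentiates in the $j$th coordinate of $\theta$.

## 3. Theoretical results

So that our upper and lower bounds concern the same problem, we let the true model vary with $n$. The known objects $b,a,\Theta_\ell$, and all constants, are fixed. Call a function *tame* if it is smooth, and each of its derivatives, including that of order zero, has a bound $C(1+|x|)^C$.

**Assumption 1.**

(i) The sets $\Theta_\ell$ are compact and convex, and the true values $\theta_\ell$ converge to interior points $\theta_\ell^\circ$. The functions $b$ and $a$ are tame in $(\theta,x)$, and $a$ is uniformly positive definite.

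(ii) The process $X$ is an adapted solution of
$$dX_t=\bar b(X_t)\,dt+a(\theta_2,X_t)^{1/2}\,dW_t+\int c(X_{t-},z)\,\widetilde\mu(dt,dz).$$
Here $W$ is an $(\mathcal F_t)$-Brownian motion, and $\widetilde\mu$ is a compensated $(\mathcal F_t)$-Poisson measure of intensity $dt\,\nu(dz)$. The function $\bar b$ is tame, and $c$ is smooth in $x$. For some function $\zeta\ge0$ and some $\beta\in[1,2)$,
$$|\partial_x^kc(x,z)|\le C_k(1+|x|)^{C_k}\zeta(z)\quad(k\ge0),\qquad\int\zeta^p\,d\nu\le C_p\quad(p\ge\beta).$$

(iii) We have $\sup_{n,t}\mathbb E|X_t|^p<\infty$ for all $p$. There is a law $\pi$, with all moments finite, such that $n^{-1}\sum_{i<n}g(x_i)\to\int g\,d\pi$ in probability for each fixed tame $g$.

(iv) For $\ell=1,2$, $h_\ell(\theta,\cdot)=h_\ell(\theta_\ell^\circ,\cdot)$ holds $\pi$-almost everywhere only if $\theta=\theta_\ell^\circ$. The following matrix is invertible:
$$(I_\ell)_{jj'}=\int\langle\partial_jh_\ell(\theta^\circ_\ell,x),\partial_{j'}h_\ell(\theta^\circ_\ell,x)\rangle_{\theta_2^\circ,x}\,\pi(dx).$$

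The quantities $\bar b$, $c$ and $\nu$ are unknown, and $\beta$ is only an upper bound on the jump activity. Part (iii) is the usual ergodicity requirement; see Masuda (2007) for criteria.

It remains to relate $\bar b$ to $b$, and to describe the small jumps. Let $F_x$ be the image of $\nu$ under $c(x,\cdot)$, and define the truncated characteristics
$$h_1^u(x)=\bar b(x)-\int_{|y|>u}y\,F_x(dy),\qquad h_2^u(x)=a(\theta_2,x)+\int_{|y|\le u}yy^\top F_x(dy).$$

**Assumption 2** (for a given $\ell$, and order $s>1$)**.** There are a finite set $\Gamma\subset\mathbb R\setminus\{0\}$ and an integer $j_0\ge1$, not depending on $n$, such that
$$|h_\ell^u(x)-h_\ell(\theta_\ell,x)-p_x(u)|\le C(1+|x|)^Cu^{s+\ell-2},\qquad0<u\le1.$$
Here $p_x(u)$ is a linear combination of the functions $u^\gamma(\log u)^j$, $\gamma\in\Gamma$, $0\le j<j_0$, with coefficients measurable in $x$.

Neither the exponents nor the coefficients are known. For $\ell=1$, the assumption also fixes the meaning of the drift, which needs some convention when the jumps are unknown: $b$ is the constant term of the expansion. For summable jumps, this is the usual drift of the uncompensated equation.

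We call an estimate *efficient* if $r_\ell(\widehat\theta_\ell-\theta_\ell)\overset d\to N(0,I_\ell^{-1})$. These are the bounds of Gobet (2002) for models without jumps, and $I_1$ is also the information per unit time in a continuous record [Gloter, Loukianova and Mai (2018)]. We use the term in this customary sense, and do not prove a separate convolution theorem for $\theta_2$ under infinite activity.

**Theorem 1.** *Suppose Assumptions 1 and 2 hold, and choose*
$$0<\varepsilon\le(2-\beta)/8,\qquad m\ge s/(2\varepsilon),\qquad J\ge j_0|\Gamma|.$$
*Then $\widehat I_\ell\overset p\to I_\ell$, and*
$$r_\ell(\widehat\theta_\ell-\theta_\ell)=I_\ell^{-1}Z_\ell+o_p(1)+O_p\Big(\sqrt{n\Delta^{s-2\varepsilon(s+1)}}\Big),$$
*for random vectors satisfying $(Z_1,Z_2)\overset d\to N(0,\operatorname{diag}(I_1,I_2))$.*

**Corollary 1.** *Suppose in addition that $n\Delta^p\to0$ for some $p<s$, and $2\varepsilon(s+1)\le s-p$. Then $\widehat\theta_\ell$ is efficient, and*
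$$r_\ell^2(\widehat\theta_\ell-\theta_\ell)^\top\widehat I_\ell(\widehat\theta_\ell-\theta_\ell)\overset d\to\chi^2_{\dim\Theta_\ell}.$$
*If the hypotheses hold for both values of $\ell$, the two estimates are asymptotically independent.*

We thus obtain confidence ellipsoids which require no model for the jumps. If Assumption 2 holds to every order, then any polynomial decay of $\Delta$ is covered. If instead the balance condition fails, Theorem 1 still gives the rate
$$r_\ell^{-1}+\Delta^{(s+\ell-2)/2-\varepsilon'},$$
with $\varepsilon'>0$ as small as we wish.

Our second theorem shows that these exponents are the best possible, even for Ornstein–Uhlenbeck processes. Take
$$d=1,\qquad b(\theta,x)=\theta-x,\qquad a(\theta,x)=\theta,\qquad\Theta_1=[-1,1],\qquad\Theta_2=[1,3].$$
Let $\mathcal C_s$ contain the sequences of such models which satisfy Assumption 1 with $\beta=1$, and Assumption 2 for both $\ell$, with order $s$ and $\Gamma=\emptyset$. Set $\mathcal C_\infty=\bigcap_s\mathcal C_s$.

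**Theorem 2.** *Let $\ell\in\{1,2\}$ and $1<s<\infty$.*

(i) *If some estimate of $\theta_\ell$ is efficient throughout $\mathcal C_s$, then $n\Delta^s\to0$.*

(ii) *If some estimate of $\theta_\ell$ is efficient throughout $\mathcal C_\infty$, then $n\Delta^p\to0$ for some $p$.*

(iii) *If $n\Delta^p\to0$ for some $p$, and $\varepsilon'>0$, then no estimate of $\theta_\ell$ has error $O_p(\Delta^{(s+\ell-2)/2+\varepsilon'})$ throughout $\mathcal C_s$.*

For expansions of all orders, our necessary and sufficient conditions coincide. For finite $s$ they differ by an arbitrarily small power of $\Delta$, a gap we do not close. Our tuning requires upper bounds on $\beta$ and on the number of terms in the expansion. The moment assumptions also exclude untempered stable noise.

## 4. Examples

We now check Assumption 2 in several models satisfying Assumption 1. The comparisons are asymptotic; we report no simulations.

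**Unstructured jumps.** Suppose $\int_{0<|y|\le1}|y|^rF_x(dy)$ has polynomial growth, for some $r\in[0,1)$. Then $h_1^u=b+\int_{|y|\le u}yF_x(dy)$, and the assumption holds for both $\ell$, with $s=2-r$ and $\Gamma=\emptyset$. If $d=1$ and the $F_x$ have uniformly bounded densities on $[-1,1]$, it holds with $s=3$.

For these values of $s$, the models used to prove Theorem 2 lie in the respective classes. In particular, the exponent 3 of Gloter, Loukianova and Mai (2018) cannot be raised uniformly over bounded jump densities.

**Symmetric small jumps.** If $F_x$ is symmetric on a fixed ball about the origin, then $h_1^u$ is constant for small $u$. The assumption then holds for $\ell=1$, to every order. The drift can therefore be estimated efficiently under Kessler's condition, for any activity below 2, however irregular the jump measure.

**Lévy models.** Let $c(x,z)=c_0(x)z$ for $z\in\mathbb R$, where $c_0$ is tame and $|c_0|$ is bounded away from zero. Suppose that for each $s$, and on each side of the origin, $\nu$ has near zero a density which is a finite combination of terms
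$$|z|^{-1-\alpha}(\log|z|)^j,\qquad\alpha<2,$$
up to an error $O(|z|^{s-3})$. Suppose also that any terms with $\alpha=1$ agree on the two sides. Integrating, we find that for bounded $v>0$,
$$\int_{|z|>v}z\,\nu(dz)=\kappa_0+P_1(v)+O(v^{s-1}),\qquad\int_{|z|\le v}z^2\,\nu(dz)=P_2(v)+O(v^s),$$
where $P_\ell$ combines terms $v^{\ell-\alpha}(\log v)^j$ with $\alpha\ne\ell$.

Putting $v=u/|c_0(x)|$ gives Assumption 2 for both $\ell$, to every order, with $b=\bar b-\kappa_0c_0$. The jump term is then $c_0(X_{t-})\,dL_t$, for the Lévy process $L$ with jump measure $\nu$ and mean $\kappa_0t$. As jump measures add, we may also include several independent terms of this form.

The CGMY density is $C|z|^{-1-Y}$, times a separate exponential on each side, so it qualifies for every $Y<2$. The Merton, Kou, variance-gamma and Meixner densities qualify by Taylor expansion. So does the normal-inverse Gaussian density, which near zero is an exponential times $Cz^{-2}+A(z)\log|z|+B(z)$, with $A,B$ analytic. In all these models, both parameters are estimated efficiently under Kessler's condition, without knowing which model holds.

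## 5. Proofs

Section 5.1 collects the tools we need, and Section 5.2 proves the theorems. Throughout, $n$ is large enough that $u_{2J}\le1$ and $mM\Delta\le u_0^2$. Since $n\Delta\to\infty$, we have $N/n\to1$. We write $\mathbb E_i=\mathbb E[\,\cdot\mid\mathcal F_{t_i}]$ and $\sigma=a(\theta_2,\cdot)^{1/2}$. By uniform positivity, $\sigma$, $\sigma^{-1}$ and $a^{-1}$ are tame.

### 5.1. Technical results

The first two lemmas describe our two cancellations.

**Lemma 1.** *Every polynomial $P$ of degree at most $m$ satisfies $\sum_{j=0}^mw_jP(\lambda_j)=P(0)$.*

*Proof.* The polynomial $R(t)=(P(t)-P(1))/(t-1)$ has degree less than $m$, so $\sum_{j=0}^m(-1)^j\binom mjR(jM)=0$. The term $j=0$ equals $P(1)-P(0)$, and each other term equals $w_j(P(jM)-P(1))$. Rearranging gives the claim. ∎

**Lemma 2.** *Suppose $S_k=S^*+P_k+R_k$ for $0\le k\le2J$. Suppose also that some $q^*$, feasible in (1), has $(q^**P)_k=0$ for $0\le k\le J$. Then*
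$$\|\widehat S-S^*\|\le5\Lambda^2\max_k\|R_k\|.$$

*Proof.* Let $\eta=\max_k\|R_k\|$. The objective in (1) is at most $2\Lambda\eta$ at $q^*$, and hence at $\widehat q$. Thus $z=\widehat q*P$ satisfies $\|z_k-z_0\|\le4\Lambda\eta$ for $k\le J$. Moreover,
$$\sum_kq_k^*z_k=\sum_j\widehat q_j(q^**P)_j=0.$$
It follows that $z_0=\sum_kq^*_k(z_0-z_k)$ has norm at most $4\Lambda^2\eta$. To finish, note that $\widehat S-S^*=z_0+(\widehat q*R)_0$. ∎

Say that a sequence $U=(U_i)$ has *size* $v$ if, for every $p$,
$$\max_{i<N}\mathbb E[(1+|x_i|)^p|U_i|^2]\le C_pv^2.$$

**Lemma 3.** *If $U$ has size $v$, then $\|\mathcal S[U]\|=O_p(v)$. If also $U_i$ is $\mathcal F_{t_{i+\lambda}}$-measurable, then*
$$\|\mathcal S[(U_i-\mathbb E_iU_i)_i]\|=O_p(v\sqrt{\lambda/n}).$$

*Proof.* Choose a Hilbert Sobolev space on $\Theta_\ell\times\Theta_2$ which embeds in $C^2$. In this space, the $i$th summand of $N\mathcal S[U]$ has norm at most $C(1+|x_i|)^C|U_i|$, which proves the first claim. By Jensen's inequality, the centred sequence also has size $v$. Its summands are orthogonal in mean square when their indices differ by at least $\lambda$. The mean squared norm of their average is therefore at most $C\lambda v^2/N$. ∎

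We next control powers of the generator,
$$\mathcal Ag(y)=\nabla g(y)\cdot\bar b(y)+\tfrac12\operatorname{tr}(\sigma^2\nabla^2g)(y)+\int\big[g(y+c)-g(y)-\nabla g(y)\cdot c\big]\,\nu(dz).$$
Here $c=c(y,z)$, and $\mathcal A$ acts entrywise on vectors and matrices.

**Lemma 4.** *Let $g_x(y)=f_u(y-x)$. For each integer $j\ge0$, uniformly in $x$ and $0<u\le1$,*
$$|\mathcal A^jg_x(y)|\le C_j(1+|y|)^{C_j}u^{\ell-2j}.$$
*Furthermore, $\mathcal Ag_x(x)=\int\rho(v)h_\ell^{uv}(x)\,dv$.*

*Proof.* Consider the bounds
$$|\partial^kg(y)|\le C_k(1+|y|)^{C_k}u^{-k},\qquad k\ge0.\tag{2}$$
By scaling, they hold for $u^{-\ell}g_x$. It suffices to show that if they hold for $g$, they hold for $u^2\mathcal Ag$ with new constants.

For the differential terms, this follows from the product rule. The integral term equals
$$\iint_0^1(1-v)\,c^\top\nabla^2g(y+vc)\,c\,dv\,\nu(dz).$$
By the chain rule, a $k$th derivative of the integrand is bounded by $C(1+|y|)^Cu^{-k-2}\zeta^2(1+\zeta)^C$. This is $\nu$-integrable, which proves the first claim.

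As $f_u(y)=y^{\otimes\ell}$ near zero, $\mathcal Ag_x(x)$ equals
$$\bar b(x)-\int y(1-K(y/u))F_x(dy)\qquad\text{or}\qquad a(\theta_2,x)+\int yy^\top K(y/u)F_x(dy),$$
for $\ell=1$ or $2$ respectively. The second claim follows from the definition of $K$ and Fubini's theorem. ∎

For tame $g$, our moment bounds make the stochastic integrals in Itô's formula square-integrable martingales. Hence
$$\mathbb E_ig(X_{t_i+t})=g(x_i)+\int_0^t\mathbb E_i\mathcal Ag(X_{t_i+v})\,dv.\tag{3}$$
The same holds when $g$ depends on the $\mathcal F_{t_i}$-measurable variable $x_i$, with bounds polynomial in $x_i$.

Our last tool compares truncated increments with Brownian ones.

**Lemma 5.** *Let $\Delta\le t\le mM\Delta$, $u\in\{u_0,\dots,u_{2J}\}$, and $\xi_i(t)=\sigma(x_i)(W_{t_i+t}-W_{t_i})$. If $\varepsilon\le(2-\beta)/8$, then*
$$f_u(X_{t_i+t}-x_i)-\xi_i(t)^{\otimes\ell}$$
*has size $t^{\ell/2}M^{-1/2}$. In particular, $f_u(X_{t_i+t}-x_i)$ has size $t^{\ell/2}$.*

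*Proof.* All second moments in this proof carry the $\mathcal F_{t_i}$-measurable weight $(1+|x_i|)^p$. Write $\xi=\xi_i(t)$ and $D=X_{t_i+t}-x_i-\xi$. We split $D$ into five terms.

1. The integral of $\bar b$ has second moment $O(t^2)$.
2. The integral of $\sigma(X_\cdot)-\sigma(x_i)$ against $W$ has second moment $O(t^2)$. This follows from Itô's isometry, and (3) applied to $|\sigma(\cdot)-\sigma(x_i)|^2$.
3. The compensated jumps with $\zeta\le u$ have second moment at most $Ct\int_{\zeta\le u}\zeta^2d\nu\le Ctu^{2-\beta}$.
4. The compensator of the jumps with $\zeta>u$ has second moment at most $Ct^2(\int_{\zeta>u}\zeta\,d\nu)^2\le Ct^2u^{2-2\beta}$.
5. The sum of the jumps with $\zeta>u$ is nonzero with conditional probability at most $Ctu^{-\beta}$.

Since $t\le u^2\le1$, we conclude that $|D|\wedge u$ has second moment $O(tu^{2-\beta})$.

Now $f_u$ is bounded by $u^\ell$, with Lipschitz constant $Cu^{\ell-1}$, so
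$$|f_u(\xi+D)-f_u(\xi)|\le Cu^{\ell-1}(|D|\wedge u).$$
The second moment of this difference is at most
$$Ct^\ell(u^2/t)^{\ell-1}u^{2-\beta}\le Ct^\ell M^{4-\beta}\Delta^{1-\beta/2}\le Ct^\ell M^3\Delta^{4\varepsilon}\le Ct^\ell/M.$$
Lastly, $|f_u(\xi)-\xi^{\otimes\ell}|\le2|\xi|^{\ell+1}/u$, whose second moment is at most $Ct^{\ell+1}/u^2\le Ct^\ell/M$. ∎

### 5.2. Main proofs

Lemmas 6 and 7 assume the hypotheses of Theorem 1. We start with the conditional means of the responses. Define
$$\bar p_x(u)=\int\rho(v)p_x(uv)\,dv.$$
Expanding $(\log u+\log v)^j$ shows that $\bar p_x$ is again a combination of the functions in Assumption 2.

**Lemma 6.** *For $u\in\{u_0,\dots,u_{2J}\}$, the sequence*
$$\mathbb E_iY_i(u)-h_\ell(\theta_\ell,x_i)-\bar p_{x_i}(u)$$
*has size $u_0^{s+\ell-2}$.*

*Proof.* Let $g=g_{x_i}$. Iterating (3), and using $g(x_i)=0$, gives
$$\frac{\mathbb E_ig(X_{t_i+t})}t=\sum_{j=0}^m\frac{t^j}{(j+1)!}\mathcal A^{j+1}g(x_i)+\frac1t\int_0^t\frac{(t-v)^{m+1}}{(m+1)!}\,\mathbb E_i\mathcal A^{m+2}g(X_{t_i+v})\,dv.$$
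By Lemma 4, the last term has size $u^{\ell-2}(t/u^2)^{m+1}$. For $t\le mM\Delta$, our choice of $m$ gives
$$(t/u^2)^{m+1}\le CM^{-m-1}\le C\Delta^{s/2}\le Cu^s.$$

Set $t=\lambda_j\Delta$, and sum against the bounded weights $w_j$. By Lemma 1, the polynomial part reduces to $\mathcal Ag(x_i)$. By Lemma 4 and Assumption 2, this equals $h_\ell(\theta_\ell,x_i)+\bar p_{x_i}(u)$, up to a term of size $u^{s+\ell-2}$. ∎

We can now compare $\widehat S$ with the statistic arising in an exact regression model. Let $\xi_i=\xi_i(\Delta)$, and set
$$e_i=\frac{\xi_i^{\otimes\ell}-\mathbb E_i\xi_i^{\otimes\ell}}\Delta,\qquad\mathcal M=\mathcal S[e],\qquad S^*=\mathcal S[(h_\ell(\theta_\ell,x_i))_i]+\mathcal M.$$
As $e$ has size $\Delta^{\ell/2-1}$, Lemma 3 gives $\|\mathcal M\|=O_p(r_\ell^{-1})$. Also put $\delta=\Lambda^2u_0^{s+\ell-2}$, which tends to zero since $s>1$.

**Lemma 7.** *We have $\|\widehat S-S^*\|=o_p(r_\ell^{-1})+O_p(\delta)$.*

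*Proof.* Fix $u=u_k$, and let $U_i=Y_i(u)-\xi_i^{\otimes\ell}/\Delta$. Then
$$Y_i(u)=\mathbb E_iY_i(u)+e_i+(U_i-\mathbb E_iU_i),$$
where
$$U_i=w_0\frac{f_u(x_{i+1}-x_i)-\xi_i^{\otimes\ell}}\Delta+(w_0-1)\frac{\xi_i^{\otimes\ell}}\Delta+\sum_{j=1}^mw_j\frac{f_u(x_{i+jM}-x_i)}{jM\Delta}.$$

The numbers $w_0-1,w_1,\dots,w_m$ are all $O(1/M)$. By Lemma 5, the first two terms have size $\Delta^{\ell/2-1}M^{-1/2}$, and they satisfy the measurability condition of Lemma 3 with $\lambda=1$. The last term has size $M^{-1}(M\Delta)^{\ell/2-1}$, and satisfies it with $\lambda=mM$. Therefore
$$\|\mathcal S[(U_i-\mathbb E_iU_i)_i]\|=r_\ell^{-1}O_p(M^{-1/2}+M^{(\ell-3)/2})=O_p(r_\ell^{-1}M^{-1/2}).$$

Together with Lemma 6, this gives $S_k=S^*+P_k+R_k$, where
$$P_k=\mathcal S[(\bar p_{x_i}(u_k))_i],\qquad\max_k\|R_k\|=O_p(r_\ell^{-1}M^{-1/2}+u_0^{s+\ell-2}).$$

As a sequence in $k$, $P_k$ is a combination of the sequences $2^{\gamma k}k^j$, with $\gamma\in\Gamma$ and $j<j_0$. It is therefore annihilated by the coefficients $q^*$ of the polynomial
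$$\prod_{\gamma\in\Gamma}\Big(\frac{z-2^\gamma}{1-2^\gamma}\Big)^{j_0}.$$
This polynomial is fixed, has degree at most $J$, and equals one at $z=1$. Thus $q^*$ is feasible in (1) for large $n$. The result follows from Lemma 2, since $\Lambda^2M^{-1/2}\to0$. ∎

*Proof of Theorem 1.* Define
$$D_n(\theta,\tau)=\frac1{2N}\sum_{i<N}|h_\ell(\theta,x_i)-h_\ell(\theta_\ell,x_i)|_{\tau,x_i}^2.$$
Up to a term not depending on $\theta$, we have
$$\widehat S-Q=-D_n+\mathcal M+(\widehat S-S^*).\tag{4}$$

By Assumption 1, $D_n$ and its derivatives converge pointwise in probability to
$$D(\theta,\tau)=\frac12\int|h_\ell(\theta,x)-h_\ell(\theta^\circ_\ell,x)|^2_{\tau,x}\,\pi(dx)$$
and its derivatives. The derivatives of each order are uniformly $O_p(1)$, so the convergence holds in $C^2$.

The limit $D$ is continuous on a compact set, and vanishes exactly when $\theta=\theta_\ell^\circ$. The last two terms of (4) are $o_p(1)$ in $C^2$. Hence $\widehat\theta_\ell\overset p\to\theta_\ell^\circ$, whatever the value of the pilot.

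The pilot statistic differs from $S^*$, with $\ell=2$, by $O_p(M^{-1/2})$. This follows from Lemmas 3 and 5, and does not use Assumption 2. The same argument therefore gives $\widetilde\theta_2\overset p\to\theta_2^\circ$. Uniform convergence of the corresponding averages then yields $\widehat I_\ell\overset p\to I_\ell$.

With probability tending to one, the $\theta$-gradient of (4) vanishes at $(\widehat\theta_\ell,\widetilde\theta_2)$. We also have $\nabla_\theta D_n(\theta_\ell,\cdot)=0$ and $\nabla_\theta^2D(\theta_\ell^\circ,\theta_2^\circ)=I_\ell$. Taylor's theorem, Lemma 7 and the bound $\|\mathcal M\|=O_p(r_\ell^{-1})$ now give
$$(I_\ell+o_p(1))(\widehat\theta_\ell-\theta_\ell)=\nabla_\theta\mathcal M(\theta_\ell,\theta_2)+o_p(r_\ell^{-1})+O_p(\delta).$$
Set $Z_\ell=r_\ell\nabla_\theta\mathcal M(\theta_\ell,\theta_2)$. The stated expansion follows, because
$$r_\ell\delta=\Lambda^2M^{s+\ell-2}\sqrt{n\Delta^s}\le C\sqrt{n\Delta^{s-2\varepsilon(s+1)}}.$$

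It remains to find the limit of $(Z_1,Z_2)$. Let $G_i=(W_{t_{i+1}}-W_{t_i})/\sqrt\Delta$ and $B_j=\sigma^{-1}(\partial_ja)\sigma^{-1}$. Evaluating all coefficients at $x_i$ and the true parameters,
$$Z_{1,j}=\frac{\sqrt n}N\sum_{i<N}(\sigma^{-1}\partial_jb)^\top G_i,\qquad Z_{2,j}=\frac{\sqrt n}{2N}\sum_{i<N}(G_i^\top B_jG_i-\operatorname{tr}B_j).$$
These are sums of martingale differences. Their conditional covariance matrices converge to $I_1$ and $I_2$, and their conditional cross-covariances vanish by symmetry of $G_i$. The fourth moments of the summands total $O(1/n)$. The martingale central limit theorem completes the proof. ∎

Corollary 1 follows by Slutsky's lemma, as the last term in Theorem 1 is then $o_p(1)$.

For the lower bounds, we hide a change of parameter among the small jumps, as Jacod and Reiss (2014) do for integrated volatility. We combine this with moment matching [Lepski, Nemirovski and Spokoiny (1999)].

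Fix an integer $R\ge2$. By linear independence of the monomials, there is a bounded function $\psi$, supported in $[1,2]$, with
$$\int y\psi(y)\,dy=\int y^2\psi(y)\,dy=1,\qquad\int y^j\psi(y)\,dy=0\quad(3\le j\le R).$$
Let $\varsigma^2=\int_0^\Delta e^{-2t}dt$, so that $\varsigma^2\le\Delta$ and $\varsigma^2\sim\Delta$. Given $\kappa\in(0,1]$ and $\eta\ge0$, put $u=\kappa\varsigma$. For $v\in[0,1]$, define
$$\nu_v(dy)=\eta u^{-3}(|\psi|+v\psi)(y/u)\,dy,\qquad\theta_1^v=-\int y\,\nu_v(dy),\qquad\theta_2^v=2-\int y^2\,\nu_v(dy).$$
Let $\mathbb P_v$ be the law of the observations when $X_0=0$ and
$$dX_t=-X_t\,dt+\sqrt{\theta_2^v}\,dW_t+\int y\,\widetilde\mu(dt,dy),$$
with jump measure $\nu_v$. The uncompensated drift is $\theta_1^v-x$, and
$$\theta_\ell^0-\theta_\ell^1=\eta u^{\ell-2}.\tag{5}$$

**Lemma 8.** *Suppose $\eta=O(u^s)$ for some $s>1$. After setting $\eta=0$ for finitely many $n$, these models belong to $\mathcal C_s$, and*
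$$\|\mathbb P_1-\mathbb P_0\|_{TV}\le C_R\sqrt n\,\eta\,\kappa^{R-1},$$
*where $C_R$ depends only on $\psi$.*

*Proof.* For $p\ge1$, we have $\int y^p\,d\nu_v=O(u^{s+p-2})$. Hence $(\theta_1^v,\theta_2^v)\to(0,2)$, and Assumption 1(ii) holds with $\beta=1$. As $\nu_v$ is supported in $[u,2u]$, the same bound gives Assumption 2 with $\Gamma=\emptyset$.

The jump contribution to $X_t$ is centred, and each of its cumulants tends to zero uniformly in $t$. Thus $\sup_t\mathbb E|X_t-X_t^\circ|^p\to0$ for every $p$, where $dX^\circ_t=-X^\circ_tdt+\sqrt2\,dW_t$ and $X_0^\circ=0$. The rest of Assumption 1 follows, with $\pi=N(0,1)$, $I_1=1/2$ and $I_2=1/8$.

The observations are equivalent to the i.i.d. variables $(x_{i+1}-e^{-\Delta}x_i)/\varsigma$. Their Gaussian component has variance $\theta_2^v\ge1$. Their density is therefore a convolution $p_v=\varphi\star Q_v$, where $\varphi$ is the standard normal density and $Q_v$ is a probability measure.

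The characteristic exponent of $p_v$ is affine in $v$. Its slope is
$$\chi(\omega)=\sum_{j\ge3}\frac{(\mathrm i\omega)^j}{j!}\Pi_j,\qquad\Pi_j=\eta u^{j-2}\varsigma^{-j}\int_0^\Delta e^{-jt}dt\int y^j\psi(y)\,dy.$$
The linear term is absent because the jumps are compensated, and the quadratic term is cancelled by the change in $\theta_2^v$. We have $\Pi_j=0$ for $3\le j\le R$, and $|\Pi_j|\le C\eta2^j\kappa^{j-2}$ in general.

By Fourier inversion, $\partial_vp_v=g\star Q_v$, where $g=\varphi\sum_{j>R}\Pi_jH_j/j!$ and $H_j$ are the monic Hermite polynomials. Cauchy–Schwarz gives $(g\star Q_v)^2\le p_v\cdot((g^2/\varphi)\star Q_v)$, and so
$$\int\frac{(\partial_vp_v)^2}{p_v}\le\int\frac{g^2}\varphi=\sum_{j>R}\frac{\Pi_j^2}{j!}\le C\eta^2\kappa^{2R-2}.$$
Since $\int g=0$, the scores of the $n$ observations are centred and independent. Hence $\int|\partial_vp_v^{\otimes n}|\le C\sqrt n\,\eta\kappa^{R-1}$. Integrating over $v\in[0,1]$ proves the lemma. ∎

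*Proof of Theorem 2.* (i) Suppose $n\Delta^s$ is bounded away from zero along a subsequence. Take $R=2$ and a fixed $\kappa$. Let $\eta=n^{-1/2}$ on the subsequence, and $\eta=0$ elsewhere. Then $\eta=O(u^s)$, so Lemma 8 applies, and $\|\mathbb P_1-\mathbb P_0\|_{TV}\le C_2\kappa$.

On the subsequence, (5) gives $r_\ell(\theta_\ell^0-\theta_\ell^1)\ge1$. An efficient estimate $T$ would therefore satisfy
$$\mathbb P_0(T\le\theta_\ell^0)\to\tfrac12,\qquad\liminf\mathbb P_1(T\le\theta_\ell^0)\ge\Phi(I_\ell^{1/2})>\tfrac12,$$
where $\Phi$ is the standard normal distribution function. For small $\kappa$, this contradicts the total variation bound.

(ii) If $n\Delta^p\not\to0$ for every $p$, then $\limsup n\Delta^p=\infty$ for every $p$, since $\Delta\to0$. We may thus choose a subsequence with $n_k\Delta_{n_k}^k\ge1$. Along it, the construction in (i) has $\eta=O(u^s)$ for every $s$. It therefore lies in $\mathcal C_\infty$, and gives the same contradiction.

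(iii) Take $\kappa=\Delta^{\varepsilon'/(2s)}$ and $\eta=u^s$. As $n\Delta^p\to0$, Lemma 8 gives $\|\mathbb P_1-\mathbb P_0\|_{TV}\to0$ once $R$ is large enough. By (5), the parameters differ by $u^{s+\ell-2}$, which is of larger order than $\Delta^{(s+\ell-2)/2+\varepsilon'}$. An estimate with the stated accuracy would then yield a consistent test between $\mathbb P_0$ and $\mathbb P_1$, which is impossible. ∎

## References

Amorino, C. and Gloter, A. (2020). Contrast function estimation for the drift parameter of ergodic jump diffusion process. *Scand. J. Stat.* **47**. arXiv:1807.08965.

Amorino, C. and Gloter, A. (2021). Joint estimation for volatility and drift parameters of ergodic jump diffusion processes via contrast function. *Stat. Inference Stoch. Process.* **24**. arXiv:1910.11602.

Bull, A. D. (2016). Near-optimal estimation of jump activity in semimartingales. *Ann. Statist.* **44** 58–86.

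Fan, J. and Zhang, C. (2003). A reexamination of diffusion estimators with applications to financial model validation. *J. Amer. Statist. Assoc.* **98**.

Gloter, A., Loukianova, D. and Mai, H. (2018). Jump filtering and efficient drift estimation for Lévy-driven SDEs. *Ann. Statist.* **46**. arXiv:1603.05290.

Gobet, E. (2002). LAN property for ergodic diffusions with discrete observations. *Ann. Inst. H. Poincaré Probab. Statist.* **38**.

Jacod, J. and Reiss, M. (2014). A remark on the rates of convergence for integrated volatility estimation in the presence of jumps. *Ann. Statist.* **42** 1131–1144.

Jacod, J. and Todorov, V. (2014). Efficient estimation of integrated volatility in presence of infinite variation jumps. *Ann. Statist.* **42** 1029–1069.

Jakobsen, N. M. and Sørensen, M. (2019). Estimating functions for jump-diffusions. *Stochastic Process. Appl.* **129**. arXiv:1709.00232.

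Juditsky, A. and Nemirovski, A. (2009). Nonparametric denoising of signals with unknown local structure, I: Oracle inequalities. *Appl. Comput. Harmon. Anal.* **27**.

Kessler, M. (1997). Estimation of an ergodic diffusion from discrete observations. *Scand. J. Stat.* **24**.

Lepski, O., Nemirovski, A. and Spokoiny, V. (1999). On estimation of the $L_r$ norm of a regression function. *Probab. Theory Related Fields* **113**.

Masuda, H. (2007). Ergodicity and exponential β-mixing bounds for multidimensional diffusions with jumps. *Stochastic Process. Appl.* **117**.

Mies, F. (2018). Estimation of state-dependent jump activity and drift for Markovian semimartingales. arXiv:1811.06351.

Shimizu, Y. (2006). M-estimation for discretely observed ergodic diffusion processes with infinitely many jumps. *Stat. Inference Stoch. Process.* **9**.

Shimizu, Y. and Yoshida, N. (2006). Estimation of parameters for diffusion processes with jumps from discrete observations. *Stat. Inference Stoch. Process.* **9**.

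Stanton, R. (1997). A nonparametric model of term structure dynamics and the market price of interest rate risk. *J. Finance* **52**.

Zhang, L., Mykland, P. A. and Aït-Sahalia, Y. (2005). A tale of two time scales: Determining integrated volatility with noisy high-frequency data. *J. Amer. Statist. Assoc.* **100**.
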